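\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}

\begin{document}

\title[Surfaces with parallel mean curvature vector]{Optimal codimension and a Yau-type theorem for surfaces with parallel mean curvature vector in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study surfaces with nonzero parallel mean curvature vector in non-flat complex space forms of any dimension. Those which are not pseudo-umbilical lie in a totally geodesic complex submanifold of complex dimension $4$, and this bound is optimal. Every closed one with nonzero Euler characteristic is totally real: it is minimal in a geodesic hypersphere, or it has constant mean curvature in an umbilical $3$-dimensional submanifold of a real form. In particular we classify the $2$-spheres, with no condition on the K\"ahler angle. We also describe the tori that attain the bound, and give a complete example in $\mathbb CH^3$ which is not totally real.
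\end{abstract}

\maketitle

\section{Introduction}

Holomorphic differentials entered the theory of constant mean curvature surfaces with H.~Hopf's characterization of the round sphere \cite{HH}. In higher codimension the corresponding objects are the surfaces whose mean curvature vector $H$ is nonzero and parallel in the normal bundle, called \emph{pmc surfaces} below. B.-Y.~Chen \cite{C} and S.-T.~Yau \cite{Y} described them in real space forms: either they are pseudo-umbilical, and then minimal in an umbilical hypersurface, or they have constant mean curvature in a $3$-dimensional umbilical submanifold.

Let $N^n(\rho)$ be $\mathbb CP^n$ or $\mathbb CH^n$, with holomorphic sectional curvature $\rho\ne0$. For $n=2$, pmc spheres do not exist (S.~Hirakawa \cite{H}, see also \cite{F}), and the complete pmc surfaces were determined by K.~Kenmotsu \cite{K}. Less is known for larger $n$. N.~Sato \cite{S} showed that pseudo-umbilical pmc surfaces are totally real. D.~Fetcu \cite{F} found a holomorphic quadratic differential, proved that the remaining pmc surfaces lie in $N^5(\rho)$, and excluded spheres among them when the K\"ahler angle is constant. M.~J.~Ferreira and R.~Tribuzy \cite{FT} obtained the same bound $5$ from a theorem on symmetric spaces. For surfaces assumed to be totally real, H.~Bibi, B.-Y.~Chen, D.~Fetcu and C.~Oniciuc \cite{BCFO} lowered it to $4$, and B.~Opozda \cite{Op} showed that the spheres lie in a totally geodesic totally real submanifold.

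Our aim is to remove these assumptions on the K\"ahler angle. Section 2 contains the structure equations. In Section 3 we prove that every non-pseudo-umbilical pmc surface lies in $N^4(\rho)$, and that $4$ is optimal (Theorem \ref{th:red}). Section 4 shows that one pseudo-umbilical point already restricts the whole surface. From this we obtain, in Section 5, the classification of pmc spheres (Theorem \ref{th:sphere}) and our main result, Theorem \ref{th:closed}: \emph{a closed pmc surface with nonzero Euler characteristic is totally real and satisfies the Chen--Yau alternative}. Section 6 treats the tori which do not lie in $N^3(\rho)$. The example in Section 7 shows that closedness cannot be weakened to completeness. Among closed surfaces, one case is left open: we do not know whether a pmc torus lying in $N^3(\rho)$, but not in $N^2(\rho)$, must be totally real.

\section{The structure equations}

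Let $\Sigma$ be a connected pmc surface immersed in $N^n(\rho)$, $\rho\neq0$. Passing to a double cover, we take it oriented. We say that $\Sigma$ \emph{lies in} $N^m$ if it is contained in a totally geodesic complex submanifold of complex dimension at most $m$. We may enlarge $n$ when convenient. We rescale so that
$$|H|=1,\qquad \rho=4c.$$
Let $E$ be the restriction of $TN$ to $\Sigma$, viewed as a complex bundle with $i=J$ and Hermitian product $(U,V)=\langle U,V\rangle+i\langle U,JV\rangle$. Then
$$R^N(U,V)W=c\{(W,V)U-(W,U)V+((U,V)-(V,U))W\}.$$
As in the theory of minimal surfaces (see \cite{CW}), we split a positive orthonormal frame $\{e_1,e_2\}$ by setting
$$\alpha=\tfrac12(e_1-ie_2),\qquad\beta=\tfrac12(e_1+ie_2),\qquad C=\langle Je_1,e_2\rangle,\qquad p=(\alpha,H).$$
Thus $C$ is the cosine of the K\"ahler angle, $2|p|=|(JH)^\top|$, and
$$|\alpha|^2=\tfrac12(1+C),\quad|\beta|^2=\tfrac12(1-C),\quad(\alpha,\beta)=0,\quad(\beta,H)=-\bar p.$$
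The Gram determinant of $\alpha,\beta,H$ is $D=\frac14(1-C^2)-|p|^2\geq0$.

A quantity has \emph{weight} $m$ if rotating the frame by $\vartheta$ multiplies it by $e^{im\vartheta}$. We write $\p,\pb=\frac12(\nabla_{e_1}\mp i\nabla_{e_2})$ for the covariant derivatives of such quantities; they change the weight by $\pm1$, and $\p(U,V)=(\p U,V)+(U,\pb V)$. If the metric is $g|dz|^2$ and the frame follows the axes, a scalar $\phi$ of weight $m$ has $\p\phi=g^{(m-1)/2}(g^{-m/2}\phi)_z$ and $\pb\phi=g^{-(m+1)/2}(g^{m/2}\phi)_{\bar z}$. For an $E$-valued $W$ of weight $m$,
\begin{equation}\label{comm}
(\p\pb-\pb\p)W=c\{(W,\alpha)\alpha-(W,\beta)\beta+CW\}-\tfrac m2KW,
\end{equation}
where $K$ is the Gaussian curvature. For scalars only the last term is present.

Let $\sigma$ be the second fundamental form, $\sigma_{jl}=\sigma(e_j,e_l)$, and
$$\xi=\p\alpha=\tfrac14(\sigma_{11}-\sigma_{22}-2i\sigma_{12}),\qquad\eta=\pb\beta=\tfrac14(\sigma_{11}-\sigma_{22}+2i\sigma_{12}),$$
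$$\mu=\tfrac12\langle\sigma_{11}-\sigma_{22},H\rangle-i\langle\sigma_{12},H\rangle,\quad w=(\xi,\alpha),\quad s=(\xi,\beta),\quad r=\p p+\tfrac12\mu C.$$
The weights of $p,\mu,w,s,r$ are $1,2,1,3,2$. The zeros of $\mu$ are the pseudo-umbilical points. Since $H$ is parallel,
\begin{equation}\label{first}
\pb\alpha=\p\beta=\tfrac12H,\qquad\p H=-\alpha-\mu\beta,\qquad\pb H=-\beta-\bar\mu\alpha.
\end{equation}

\begin{lemma}
Put $\kappa_\pm=\frac12(K-1-c\pm3cC)$. Then
\begin{gather}
\pb p=-\tfrac12C,\quad\p C=2w+p,\quad\pb\mu=-3cCp,\quad2\pb s=r+\tfrac12\mu C,\label{scal}\\
\pb\xi=\kappa_-\alpha-\tfrac12\mu\beta,\qquad\p\eta=\kappa_+\beta-\tfrac12\bar\mu\alpha,\label{cod}\\
\mu\eta-\bar\mu\xi=c\{(1-3C)\bar p\,\alpha+(1+3C)p\,\beta+CH\},\label{ric}\\
2(\mu\bar w+\bar\mu s)=cp(3C^2-1),\label{r1}\\
\mu\bar r+\bar\mu r=cC(6|p|^2-1),\label{r2}\\
K=1+c(1+3C^2)-2(|\xi|^2+|\eta|^2),\label{gauss}\\
\p\pb C=\tfrac12C(K-2-4c)+|\xi|^2-|\eta|^2,\label{lap}\\
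|\mu|^2(|\eta|^2-|\xi|^2)=cC\{|\mu|^2-6\re(p(\bar\mu w-\mu\bar s))\}.\label{diff}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating the products of $\alpha,\beta,H$ gives the first two equations of \eqref{scal} and
$$(\eta,\alpha)=-\bar s,\quad(\eta,\beta)=-\bar w,\quad(\xi,H)=r+\tfrac12\mu,\quad(\eta,H)=\tfrac12\bar\mu-\bar r.$$
Formula \eqref{comm} for $\alpha$ and $\beta$ is \eqref{cod}. For $H$ it reads
$$\pb(\mu\beta)-\p(\bar\mu\alpha)=c(\bar p\alpha+p\beta+CH).$$
Take the product of this equation with $\beta$, and the conjugate of its product with $\alpha$. Their difference gives $\pb\mu$, hence \eqref{ric}, and their sum gives \eqref{r1}. The product of \eqref{ric} with $H$ is \eqref{r2}, and the real part of its product with $\mu\eta+\bar\mu\xi$ is \eqref{diff}. Finally, \eqref{cod} yields $\pb s$ and
$$\pb w=\kappa_-|\alpha|^2+|\xi|^2,\qquad-\p\bar w=\kappa_+|\beta|^2+|\eta|^2.$$
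As $2\pb w=\p\pb C+\frac12C$ is real, these are \eqref{gauss} and \eqref{lap}.
\end{proof}

By \eqref{scal}, $q=\mu-3cp^2$ satisfies $\pb q=0$. Up to a constant factor, $q$ is the holomorphic differential of \cite{F}.

In isothermal coordinates, apply $\pb$ to the equation for $\p H$ and substitute the value of $\pb\mu$. The result is an analytic system for the immersion with principal part $\Delta^2$. Hence $\Sigma$ is real analytic \cite{M}.

\section{Reduction of the codimension}

We use the following consequence of \cite[Theorem 2]{ET} and analyticity. If, over some open set, $T\Sigma$ is contained in a parallel subbundle of $E$ which is complex or totally real, then all of $\Sigma$ lies in a totally geodesic submanifold of the same type and dimension.

Suppose that $\mu\not\equiv0$, and take an open set where $\mu\ne0$ and
$$L=\Span_{\mathbb C}\{\alpha,\beta,H,\xi\}$$
has constant rank. By \eqref{ric}, $\eta\in L$. By \eqref{first} and \eqref{cod}, $L$ contains both derivatives of $\alpha,\beta,H$, as well as $\pb\xi$ and $\p\eta$. Applying $\p$ to \eqref{ric} now gives $\bar\mu\,\p\xi\in L$. So $L$ is parallel, and we have the first part of

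\begin{theorem}\label{th:red}
A pmc surface in $N^n(\rho)$, $\rho\neq0$, which is not pseudo-umbilical lies in $N^4$. For no $\rho\ne0$ can $4$ be replaced by $3$, even for closed surfaces.
\end{theorem}

For the second part, take a small geodesic sphere $\mathbb S^3$ in a totally geodesic $\mathbb RP^4$ or $\mathbb RH^4$, and in it a product of two circles with different radii. This torus is pmc and not pseudo-umbilical. The vectors $e_1,e_2,\sigma_{11},\sigma_{22}$ span a totally real $4$-space, so they are independent over $\mathbb C$.

The codimension can be reduced further when $JH$ is normal.

\begin{lemma}\label{lem:closed}
If $\Sigma$ is closed, then $c>-1$.
\end{lemma}

\begin{proof}
Let $c<0$ and let $d$ be the distance from a point of $N$. The principal curvatures of geodesic spheres exceed $\sqrt{-c}$. So, at a maximum of $d$ on $\Sigma$, we have $0\ge\Delta d>2\sqrt{-c}-2$.
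\end{proof}

\begin{proposition}\label{prop:p0}
If $p\equiv0$ and $c>-1$, then $\Sigma$ is totally real and one of the following holds:
\begin{enumerate}
\item[(I)] $\Sigma$ is a minimal surface of a geodesic hypersphere of $N$, orthogonal to the Hopf vector field of that hypersphere;
\item[(II)] $\Sigma$ has constant mean curvature in a $3$-dimensional totally umbilical submanifold of a totally geodesic $\mathbb RP^4$ or $\mathbb RH^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{scal}, $C=w=r=0$. Suppose first that $\mu\equiv0$. A tangent vector $X$ is orthogonal to $H$ and $JH$, and $\nabla^N_XH=-X$. The Jacobi field along $\exp(tH)$ with initial data $(X,-X)$ therefore vanishes at the first $t_0>0$ with $\sqrt c\cot(\sqrt c\,t_0)=1$. Such a $t_0$ exists because $c>-1$. Hence $\exp(t_0H)$ is a constant point, and $\Sigma$ lies in a geodesic hypersphere with unit normal $H$. This is (I).

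Otherwise work where $\mu\neq0$, in a frame making $\mu$ real. Then \eqref{r1} gives $s=0$ and \eqref{ric} gives $\sigma_{12}=0$. Thus $\Span_{\mathbb R}\{e_1,e_2,H,\xi\}$ is totally real and contains the image of $\sigma$. The Codazzi equation has no curvature term, so $\nabla^\perp_{e_2}\sigma_{11}$ and $\nabla^\perp_{e_1}\sigma_{22}$ belong to this span. Since $\sigma_{11}+\sigma_{22}=2H$ is parallel, the span is parallel where its rank is constant. So $\Sigma$ lies in $\mathbb RP^4$ or $\mathbb RH^4$, and the Chen--Yau theorem \cite[Theorem 4]{Y} gives (II).
\end{proof}

Conversely, the surfaces in (I) and (II) have parallel mean curvature vector.

\section{Pseudo-umbilical points}

At a zero of $\mu$, equations \eqref{r1} and \eqref{r2} leave two possibilities:
\begin{equation}\label{types}
p=C=0,\qquad\text{or}\qquad C^2=\tfrac13,\quad|p|^2=\tfrac16.
\end{equation}

\begin{lemma}\label{lem:one}
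If $\mu$ and $p$ have a common zero, then $p\equiv0$.
\end{lemma}

\begin{proof}
Take an isothermal coordinate $z$ centered at the zero, with $g(0)=1$, and write $O(m)$ for $O(|z|^m)$. Suppose that $p$ vanishes to finite order $l\geq1$. By \eqref{r1}, $|p|\le M|\mu|$ near $0$ for some constant $M$. As $\mu=q+3cp^2$, it follows that $q\not\equiv0$ and
$$\mu=\mu_0z^j+O(j+1),\qquad\mu_0\ne0,\quad1\le j\le l.$$
By \eqref{r2}, $C=O(j+l-1)$. So $\pb p=O(l)$, and
$$p=p_0z^l+O(l+1),\qquad C=-\frac{2l}c\re(\bar\mu_0p_0\bar z^jz^{l-1})+O(j+l),\qquad p_0\neq0.$$
Equation \eqref{r1} becomes $\mu\pb C+2\bar\mu s=-cp_0z^l+O(l+1)$. The leading term of $\bar\mu s$ is divisible by $\bar z$, so $C=O(l+1)$ is impossible. Hence $j=1$, and $C$ vanishes to order exactly $l$.

By \eqref{lap}, \eqref{diff} and $|p|\le M|\mu|$, we have $|\p\pb C|\le M'|C|$. The leading term of $C$ is therefore harmonic, which forces $l=1$. At the origin we then have
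$$\pb\mu=\pb^2\mu=0,\qquad\pb C=-\bar\mu_0p_0/c,\qquad\pb s=\tfrac12p_0.$$
Applying $\pb$ to \eqref{r1} gives $s(0)=0$. Applying $\pb^2$ gives
$$2\bar\mu_0p_0=-c\,\pb^2p=\tfrac c2\pb C=-\tfrac12\bar\mu_0p_0,$$
a contradiction.
\end{proof}

The second case of \eqref{types} needs three derivatives of the Ricci equation.

\begin{lemma}\label{lem:two}
Let $c>-1$. If $\mu(o)=0$ and $p(o)\ne0$ at some point $o$, then $\Sigma$ lies in $N^2$.
\end{lemma}

\begin{proof}
Assume that $\Sigma$ does not lie in $N^2$. Put $\tau=\mu/c$ and $\gamma=3Cp$. Then $\pb\tau=-\gamma$, and \eqref{ric} reads
\begin{equation}\label{R}
\tau\eta-\bar\tau\xi=(\bar p-\bar\gamma)\alpha+(p+\gamma)\beta+CH.
\end{equation}
From now on all expressions are evaluated at $o$, after differentiation. Choose the frame so that $p=1/\sqrt6$, and define $k,t,\nu,\omega,\epsilon$ by
$$k=3C=\pm\sqrt3,\quad\p\tau=kpt,\quad\p^2\tau=\nu,\quad w=p\omega,\quad\epsilon=2\omega+1.$$
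Write $\equiv$ for equality modulo $E_0=\Span_{\mathbb C}\{\alpha,\beta\}$. Since $D(o)=0$, we have $H\equiv0$. By \eqref{comm}, \eqref{first} and \eqref{cod}, the vectors $\p H$, $\pb H$, $\p\pb H$, $\pb\xi$, $\p\eta$, $\p^2\eta$ are $\equiv0$, and
\begin{gather*}
\p^2H\equiv-\xi,\qquad\pb^2H\equiv-\eta,\qquad\p^3H\equiv-\p\xi,\\
\p\pb\xi\equiv\kappa_-\xi,\qquad\p\pb\eta\equiv(\kappa_++K+cC)\eta.
\end{gather*}

\emph{Step 1: $\xi$ and $\eta$ are not both in $E_0$.} Suppose that all derivatives of $\alpha,\beta$ of order at most $m$ lie in $E_0$, for some $m\geq1$. By \eqref{comm} and \eqref{first}, so do those of order $m+1$, except perhaps $\p^m\xi$ and $\pb^m\eta$. Applying $\p^{m+1}$ and $\pb^{m+1}$ to \eqref{R} gives
$$((m+2)k-1)\,\p^m\xi\equiv0,\qquad((m+2)k+1)\,\pb^m\eta\equiv0.$$
So if $\xi\equiv\eta\equiv0$, all derivatives lie in $E_0$. By analyticity $\Sigma$ then lies in the $N^2$ tangent to $E_0$, contrary to our assumption.

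\emph{Step 2: first derivatives.} Applying $\p$ and $\pb$ to \eqref{R} gives $kt\eta\equiv(1-2k)\xi$ and $k\bar t\xi\equiv-(1+2k)\eta$. By Step 1,
$$\eta\not\equiv0,\qquad|t|^2=\tfrac{11}3,\qquad\xi\equiv\xi_0\eta,\qquad\xi_0=-\tfrac{6+k}{11}\,t.$$
As $D$ has a minimum at $o$, $\p D=0$, that is, $\p p=-C\omega$. Applying $\p$ to \eqref{r2} and \eqref{r1} now gives $t\bar\omega=3\omega+1$ and $s=w$. Consequently
\begin{gather*}
\omega=-\tfrac3{16}(t+3),\qquad\p C=p\epsilon,\\
\p\gamma=\tfrac12,\qquad\p\bar\gamma=\omega,\qquad\pb\p p=\tfrac12p(K-\epsilon).
\end{gather*}

\emph{Step 3: second derivatives.} Applying $\p^2$ and $\pb^2$ to \eqref{R} shows that $p\,\p\xi\equiv\xi_1\eta$ and $p\,\pb\eta\equiv\eta_1\eta$, where
$$(3k-1)\xi_1=-\nu-(3\omega+2C)\xi_0,\qquad(3k+1)\eta_1=-\bar\nu\xi_0-3\bar\omega+2C.$$
Applying $\p\pb$ gives
$$k(t\eta_1-\bar t\xi_1)=1-C\omega-(1+C\bar\omega)\xi_0.$$
Eliminating $\xi_1,\eta_1$ leaves a real-linear equation for $\nu$. The coefficients of $\nu$ and $\bar\nu$ have different moduli, because $33(3k+1)^2\ne(3+17k)^2$, so the solution is unique. Substitution shows that it is
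\begin{gather*}
\nu=\tfrac5{176}\,t(181-105t),\qquad\xi_1=\tfrac1{176}\,t\{(15+54k)t-27-118k\},\\
\eta_1=\tfrac1{176}\{64+227k-(24+103k)\bar t\}.
\end{gather*}

Put $P=\p^2p/p$ and $G=4k\,\p^2C$. Write \eqref{r2} as
$$2\re(\bar\tau\,\p p)+cC|\tau|^2=C(6|p|^2-1).$$
Apply $\p^2$ and $\p\pb$ to this equation, and $\p^2$ to the conjugate of \eqref{r1}. Using \eqref{scal} and Step 2, we find
\begin{align*}
2P&=\tfrac12t(K-1-2c)+5\omega^2+\tfrac12-\nu\bar\omega,\\
\re(\bar tP)&=K-\tfrac73c-2-8\re\omega-2|\omega|^2,\\
G&=2\nu\bar\omega-6\omega^2-8\omega-1.
\end{align*}
With the values of $\omega$ and $\nu$, these give
\begin{gather*}
K=6c+\frac{365-393\re t}{32},\qquad G=\frac{1107t^2-510t-1925}{352},\\
P=ct-\frac{3219t^2-4998t+3971}{1408}.
\end{gather*}
The $E_0$-components of $\xi$ and $\eta$ both have length $|\omega|$, and $|\xi_0|^2=\frac{13+4k}{11}$. Hence
$$|\xi|^2-|\eta|^2=\tfrac12C(|\xi|^2+|\eta|^2-2|\omega|^2),$$
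and \eqref{gauss}, \eqref{lap} give
$$\p\pb C=\tfrac14C(K-3-6c-4|\omega|^2),\qquad K<1+2c-4|\omega|^2.$$
Since $4|\omega|^2=\frac1{32}(57+27\re t)$, the inequality says that $64c<183\re t-195$. As $c>-1$, we conclude that
\begin{equation}\label{pos}
\re t>0.
\end{equation}

\emph{Step 4: third derivatives.} The product rule gives
\begin{gather*}
\p^2\gamma=kp(\tfrac14G-2\omega\epsilon+P),\qquad\p^2\bar\gamma=kp(\tfrac14G-\tfrac32\epsilon),\\
\p\pb\bar\gamma=kp(\tfrac34K-\tfrac32c-\tfrac74-3|\omega|^2-3\bar\omega),
\end{gather*}
and \eqref{comm} gives $\p\pb\bar\tau=-\frac12$ and $\p^2\pb\bar\tau=-\p\pb\bar\gamma-kpK$. Applying $\p^2\pb$ and $\p^3$ to \eqref{R}, we obtain
\begin{align*}
k\bar t\,\p^2\xi&\equiv(T_1+T_2+T_3+T_4)\eta,\\
(\p^3\tau/p)\,\eta&\equiv(1-4k)\p^2\xi+(T_5+T_6)\eta,
\end{align*}
where
\begin{align*}
T_1&=kt(3K-1-c)+5ct-P-2\p^2\gamma/p\\
&=(4+15k)ct+\frac{3219t^2-4998t+3971}{1408}-k\,\frac{969t^2-1778t+3769}{64},\\
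T_2&=6\nu\eta_1=\tfrac5{15488}(181-105t)\{(192+681k)t-264-1133k\},\\
T_3&=(9+2k\bar\omega)\xi_1=\tfrac1{1408}\{(72-9k)t-11k\}\{(15+54k)t-27-118k\},\\
T_4&=\xi_0\{3\p\pb\bar\gamma/p-K+2\bar\epsilon+\tfrac12-5c+k(2K-c-\tfrac32)\}\\
&=-\frac{6+k}{11}\Big\{(20k-11)ct+\frac{393t^2-714t+1265}{64}\\
&\hspace{5cm}-k\,\frac{1731t^2-2738t+5951}{64}\Big\},\\
T_5&=-(36\omega+5k)\xi_1,\\
T_6&=-\xi_0\{k(G-6\epsilon+\tfrac12)+\tfrac92\epsilon+\tfrac12\}.
\end{align*}
Eliminating $\p^2\xi$, we get
$$\frac{11\,\p^3\tau}{tp}=(k-12)(T_1+T_2+T_3+T_4)+\frac{11}t(T_5+T_6)=U+kV,$$
where $U$ and $V$ are polynomials in $t$ and $c$ with rational coefficients.

This identity also holds for the complex structure $-J$. Passing to $-J$ changes the signs of $C$ and $p$ and preserves $\tau$. Rotating the frame by $\pi$ restores $p>0$ and changes the signs of $\p\tau$ and $\p^3\tau$. Altogether $t$ is unchanged, while $k$ and $\p^3\tau$ change sign. Thus $-(U+kV)=U-kV$, that is, $U=0$.

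The six terms contribute to $15488\,U$ as follows:
$$\begin{array}{c|rrrr}
&t^2&t&1&ct\\\hline
T_1&-1128402&1950564&-3260466&-46464\\
T_2&137025&-114930&-209055&0\\
T_3&173745&-206514&-504207&0\\
T_4&-88902&396&-436326&-561792\\
T_5&98010&-666468&1184106&0\\
T_6&146124&-119592&-201828&0\\\hline
\text{sum}&-662400&843456&-3427776&-608256
\end{array}$$
Dividing by $-192\,t$ and using $t\bar t=\frac{11}3$, we arrive at
$$3450\,t+4869\,\bar t+3168\,c=4393.$$
So $t$ is real, and $t=\sqrt{11/3}$ by \eqref{pos}. Then $c=(4393-8319t)/3168<-3$, a contradiction.
\end{proof}

The two lemmas together give

\begin{proposition}\label{prop:umb}
Suppose that $c>-1$ and that $\Sigma$ has a pseudo-umbilical point. Then either $p\equiv0$, or $\Sigma$ lies in $N^2$ and $C^2=\frac13$ at that point.
\end{proposition}

\section{$2$-spheres and closed surfaces of higher genus}

Let $\Sigma$ be a $2$-sphere. Then $q=0$, so $\mu=3cp^2$. The tangent field $(JH)^\top$ has a zero, which is a common zero of $p$ and $\mu$. By Lemma \ref{lem:one}, $p\equiv0$, and so $\mu\equiv0$. Thus $\Sigma$ is totally real and pseudo-umbilical, and it is of type (I) by Lemma \ref{lem:closed} and the proof of Proposition \ref{prop:p0}.

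By Opozda's theorem (\cite{Op}, see also \cite[Remark 5.6]{BCFO}), a totally real pmc sphere lies in a totally geodesic totally real submanifold. That submanifold contains the center $\exp(t_0H)$ of the hypersphere. We have proved

\begin{theorem}\label{th:sphere}
Every pmc $2$-sphere in $N^n(\rho)$, $\rho\ne0$, is totally real and pseudo-umbilical. More precisely, the pmc $2$-spheres are exactly the minimal $2$-spheres of the non-totally geodesic distance spheres of totally geodesic submanifolds $\mathbb RP^m\subset\mathbb CP^n$ or $\mathbb RH^m\subset\mathbb CH^n$.
\end{theorem}

These distance spheres are round, so their minimal $2$-spheres are the ones described by E.~Calabi \cite{Ca}.

For higher genus we also need the case $n=2$. Kenmotsu \cite[Theorems 2.2, 3.5, 4.1 and 4.3]{K} lists the complete pmc surfaces in $N^2(\rho)$, $\rho\ne0$. Those which are not totally real occur only for $\rho=-3|H|^2$, and on each of them either $C^2\ge\frac19$ everywhere or $C^2<\frac19$ everywhere.

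Let now $\Sigma$ be closed, with $\chi(\Sigma)\neq0$. Then $c>-1$, and the quadratic differential defined by $\mu$ has a zero. Suppose that $p\not\equiv0$. By Proposition \ref{prop:umb}, $\Sigma$ lies in $N^2$ and $C^2=\frac13$ somewhere. Kenmotsu's list then gives $C^2\ge\frac19$ everywhere. But $C=-2\pb p$ is a divergence, so $C$ vanishes somewhere. Hence $p\equiv0$, and Proposition \ref{prop:p0} yields our main result.

\begin{theorem}\label{th:closed}
Let $\Sigma$ be a closed pmc surface with nonzero Euler characteristic in $N^n(\rho)$, $\rho\ne0$. Then $\Sigma$ is totally real, $JH$ is normal to $\Sigma$, and either
\begin{enumerate}
\item[(I)] $\Sigma$ is a minimal surface of a geodesic hypersphere, orthogonal to its Hopf vector field; or
\item[(II)] $\Sigma$ has constant mean curvature in a $3$-dimensional totally umbilical submanifold of a totally geodesic $\mathbb RP^4$ or $\mathbb RH^4$.
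\end{enumerate}
\end{theorem}

\section{Tori of maximal codimension}

Let $\Sigma$ be a pmc torus which does not lie in $N^3$, and suppose that $p\not\equiv0$. By Lemma \ref{lem:closed} and Proposition \ref{prop:umb}, $\mu$ has no zeros. By Theorem \ref{th:red} we may take $n=4$. Put $\zeta=p/\mu$ and
$$\Omega=\mu^{-1}\alpha\wedge\beta\wedge H\wedge\xi=\bar\mu^{-1}\alpha\wedge\beta\wedge H\wedge\eta.$$
Then $\Omega\not\equiv0$, since otherwise the bundle $L$ of Section 3 would have rank at most $3$. From \eqref{first}--\eqref{ric},
$$\pb\Omega=c(6C+1)\zeta\,\Omega,\qquad\p\Omega=c(6C-1)\bar\zeta\,\Omega.$$
Hence $\Omega$ has no zeros and $\pb(|\Omega|^{1/2}\mu)=0$. Also $(\p\pb-\pb\p)\Omega=5cC\Omega$ by \eqref{comm}, and the real part of this identity gives
\begin{equation}\label{div}
2\re\p\zeta=5C.
\end{equation}

\begin{lemma}
The torus $\Sigma$ is totally real.
\end{lemma}

\begin{proof}
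Holomorphic differentials on a torus are constant in a flat coordinate $z=x+iy$ of the universal cover. We can therefore choose $z$ so that $\mu$ is real, and $gq$ is constant. Since $\pb p$ is real, $\sqrt g\,p=u_x-iu_y$ for a real function $u$ with $u_{xx}+u_{yy}=-gC$. The imaginary part of $gq$ shows that $u_xu_y=a$ is constant.

If $a\ne0$, then $v=u_x$ satisfies $v_y+av^{-2}v_x=0$. So $v$ is constant along the straight lines $dx/dy=av^{-2}$. Such lines cannot cross, hence $v$ is constant and $C=0$.

If $a=0$, we may assume that $u=u(x)$, after rotating $z$ by $\pi/2$ if necessary. Suppose that $C\not\equiv0$. Write $'$ for the derivative along $e_1$, and put $b=(\log\sqrt g)'$. The real parts of \eqref{scal} and equation \eqref{r2} give
$$p'+bp=-C,\qquad\mu'+2b\mu=-6cCp,\qquad p\mu'=-C(\mu^2-\mu+c).$$
Equation \eqref{div} reads $p\mu'=-C(5\mu^2+\mu)$. Thus $4\mu^2+2\mu=c$, so $\mu$ is constant, and then $\mu=-\frac15$ and $c=-\frac6{25}$. As $gq$ is constant, $g$ depends only on $x$. With $\ell=c/\mu=\frac65$ we get
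\begin{gather*}
b=-3\ell Cp,\qquad K=-b'-b^2=3\ell(C'p-C^2),\\
2w=\tfrac12C'-p,\qquad2s=-2w+\ell p(3C^2-1).
\end{gather*}
Put $\Theta=21\ell pCC'-6\ell C^3-24\ell Cp^2+12\ell^2Cp^2(1-3C^2)$. The last equation of \eqref{scal} gives $C''=\Theta+(2\ell-4\mu)C$, whereas \eqref{lap} and \eqref{diff} give $C''=\Theta-(4+12c)C$. Since $2\ell-4\mu+4+12c=\frac{108}{25}\neq0$, this is a contradiction.
\end{proof}

Now $\sqrt g\,p$ and $M=g\mu$ are nonzero constants, and we change $z$ linearly so that $\sqrt g\,p=1$. For $S=g^{3/2}s$, equations \eqref{r1}, \eqref{scal} and \eqref{r2} become
$$2\bar MS=Mg-cg^2,\qquad2S_{\bar z}=-g_z,\qquad\bar Mg_z+Mg_{\bar z}=0.$$
They imply $cgg_{\bar z}=0$, so $g$ is constant. By \eqref{ric}, \eqref{gauss} and \eqref{lap}, the frame $\{\alpha,\beta,H,\xi\}$ has a constant Gram matrix. By \eqref{first}, \eqref{cod} and \eqref{ric}, it satisfies a linear differential system with constant coefficients. The translations of the $z$-plane are therefore induced by isometries of $N^4$. Together with Proposition \ref{prop:p0}, this proves

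\begin{theorem}
A pmc torus in $N^n(\rho)$, $\rho\neq0$, which does not lie in $N^3$ is totally real. It is of type {\rm(I)} or {\rm(II)}, or it is a flat orbit of an abelian group of isometries of $N^4(\rho)$.
\end{theorem}

\section{A complete example in $\mathbb CH^3$}

Take $c=-\frac34$ and give $\mathbb R^2$ the complete metric $dx^2+\cosh(\sqrt2x)\,dy^2$, with the orthonormal frame $\{e_1,e_2\}$ along the axes. Put
$$p=\tfrac{\sqrt2}3,\qquad h=-\tfrac1{\sqrt2}\tanh(\sqrt2x),\qquad C=ph.$$
Then $[e_1,e_2]=he_2$ and $h'=2h^2-1$. On the trivial complex bundle with basis $e_1,e_2,H$, declare these vectors to have unit length, with
$$(e_1,e_2)=-iC,\qquad(e_1,H)=0,\qquad(e_2,H)=2ip.$$
This Hermitian form is positive definite, since its determinant is $\frac19-C^2>0$. Set $B=-\frac{3i}2(pe_1+CH)$ and define a connection by
\begin{align*}
\nabla_{e_1}e_1&=he_1+\tfrac ipe_2+\tfrac52H,&\nabla_{e_1}e_2&=B+he_2,&\nabla_{e_1}H&=-\tfrac12e_1,\\
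\nabla_{e_2}e_1&=B,&\nabla_{e_2}e_2&=-\tfrac ipe_2-\tfrac12H,&\nabla_{e_2}H&=-\tfrac32e_2.
\end{align*}
Direct substitution shows that it is metric and torsion free. Its curvature $R(e_1,e_2)$ sends $e_1,e_2,H$ to
$$\tfrac34e_2+\tfrac{9i}4Ce_1,\qquad-\tfrac34e_1+\tfrac{9i}4Ce_2,\qquad-B,$$
respectively, so it agrees with $R^N$. By the existence theorem of \cite{ET}, these data come from an isometric immersion into $\mathbb CH^3(-3)$. Its mean curvature vector is $H$, which is parallel, and $\mu=-\frac12=3cp^2$. The vectors $e_1,e_2,H$ are independent over $\mathbb C$. Hence we have

\begin{proposition}
There is a complete pmc surface in $\mathbb CH^3(-3)$, with $|H|=1$, which has nonconstant K\"ahler angle, does not lie in $N^2$, and has $q\equiv0$.
\end{proposition}

\begin{remark}
In particular, the vanishing of $q$ does not force the K\"ahler angle to be constant. The example also shows that Theorem \ref{th:closed} fails for complete surfaces, even if those lying in $N^2$ are set aside.
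\end{remark}

\end{document}
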